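\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\up}{{\rm up}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\title{Noncrossing Condition for Ultradiscrete Permanent Solutions to the Ultradiscrete KP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when an ultradiscrete permanent with convex elements solves the ultradiscrete KP equation. For elements given by an $N\times M$ coefficient matrix, Nagai obtained solutions for $M\le 3$ and left larger $M$ open. For all $N$ and $M$, we prove that the permanent is a solution for all phases and lattice parameters if and only if no two rows of the matrix cross. For finite coefficients, this holds exactly when it is a limit of positive determinant solutions. We also give an exact criterion for fixed lattice parameters, a sufficient condition on general initial data, and the converse of Nagai's theorem.
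\end{abstract}

\section{Introduction}
Many soliton equations are solved by determinants whose elements obey linear dispersion relations, and the equation then reduces to a Pl\"ucker relation. The basic discrete example is the discrete KP equation \cite{Hirota,Miwa},
\begin{equation}\label{dKP}
 A_1(A_2-A_3)T_1T_{23}+A_2(A_3-A_1)T_2T_{13}+A_3(A_1-A_2)T_3T_{12}=0 .
\end{equation}
Here $T=T(l,m,n)$, and the subscripts $1,2,3$ on $T$ denote unit shifts of $l,m,n$. For any matrix $K$ and any parameters $P_j$, it has the solution \cite{Ohta}
\begin{equation}\label{det}
 T=\det\Bigl[\sum_j K_{ij}P_j^s(1+A_1P_j)^l(1+A_2P_j)^m(1+A_3P_j)^n\Bigr]_{1\le i\le N,\ 0\le s\le N-1}.
\end{equation}

Put $T=e^{\tau/\varepsilon}$ and $A_\alpha=e^{-a_\alpha/\varepsilon}$, where $a_1>a_2>a_3$ throughout. The ultradiscrete limit $\varepsilon\to+0$ \cite{Tokihiro} turns (\ref{dKP}) into the ultradiscrete KP (uKP) equation
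\begin{equation}\label{uKP}
 \tau_2+\tau_{13}=\max(\tau_1+\tau_{23}-a_1+a_2,\ \tau_3+\tau_{12}).
\end{equation}
The signs in (\ref{det}) obstruct this limit. Takahashi and Hirota \cite{TH} therefore replaced the determinant by the ultradiscrete permanent (UP), $\up[z_{ij}]=\max_\pi\sum_i z_{i\pi(i)}$, where $\pi$ runs over all permutations. The natural candidate for a solution is
\begin{equation}\label{tau}
 \tau(l,m,n)=\up[\varphi_i(l,m,n,s)]_{1\le i\le N,\ 0\le s\le N-1},
\end{equation}
where the real functions $\varphi_i(s)=\varphi_i(l,m,n,s)$ obey
\begin{equation}\label{disp}
\begin{aligned}
 \varphi_i(l+1,m,n,s)&=\max(\varphi_i(s),\varphi_i(s+1)-a_1),\\
 \varphi_i(l,m+1,n,s)&=\max(\varphi_i(s),\varphi_i(s+1)-a_2),\\
 \varphi_i(l,m,n+1,s)&=\max(\varphi_i(s),\varphi_i(s+1)-a_3).
\end{aligned}
\end{equation}
Nagai and Takahashi \cite{NT} proved that (\ref{tau}) is a solution when each $\varphi_i$ has two terms, of slopes $\pm p_i$ in $s$. They also showed that (\ref{disp}) alone does not suffice. Related solutions have been obtained by vertex operators \cite{Nakata} and, for the two-dimensional Toda equation, from particular positive determinants \cite{MB} and from UPs \cite{NagaiToda}.

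The closest earlier result is due to Nagai \cite{Nagai}. Let $F=[\varphi_i(s)]_{1\le i\le N,\ 0\le s\le N+1}$, and let $B(k,k')$ be the UP of $F$ with the columns $k,k'$ deleted. His theorem states that (\ref{tau}) solves (\ref{uKP}) if two further conditions hold at every lattice point:
\begin{equation}\label{conv}
 \varphi_i(s)+\varphi_{i'}(s)\le\max\bigl(\varphi_i(s-1)+\varphi_{i'}(s+1),\ \varphi_{i'}(s-1)+\varphi_i(s+1)\bigr)
\end{equation}
for $1\le i,i'\le N$, and
\begin{equation}\label{plu}
 B(k_1,k_3)+B(k_2,k_4)=\max\bigl(B(k_1,k_2)+B(k_3,k_4),\ B(k_1,k_4)+B(k_2,k_3)\bigr)
\end{equation}
for $0\le k_1<k_2<k_3<k_4=N+1$. For the analogue of (\ref{det}) with $M$ exponents he verified (\ref{plu}) when $M\le3$. He observed that it can fail when $M\ge4$, and asked why the discrete and ultradiscrete equations differ in this way.

In this paper we settle the problem for all $N$ and $M$. The only obstruction is a pattern in two rows and four columns of the coefficient matrix, which we call a crossing (Theorem \ref{main}). The result is a counterpart of the theorem of Kodama and Williams \cite{KW} that regular KP solitons come from the totally nonnegative Grassmannian. Noncrossing conditions are known to govern positivity of matroids \cite{ARW}, and Marcott \cite{Marcott} gave a similar sufficient condition for unweighted set systems.

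Section 2 collects properties of bordered UPs. Section 3 treats general elements: it replaces (\ref{plu}) by a condition on pairs of initial data, and proves the converse of Nagai's theorem. Section 4 classifies the exact solutions, both for arbitrary and for fixed $a_1,a_2,a_3$. Section 5 contains concluding remarks.

\section{Properties of Bordered Ultradiscrete Permanents}
For sequences $f_i(s)$, $s\ge0$, we write $\up[f_1;\dots;f_N]$ for the UP of the square matrix $[f_i(s)]_{1\le i\le N,\ 0\le s\le N-1}$. Put
\[
 D_af(s)=\max(f(s),f(s+1)-a),\qquad \ell_a(s)=as,
\]
and let $e_k$ be the row with $0$ at $s=k$ and $-\infty$ elsewhere.

A sequence is \emph{convex} if $2f(s)\le f(s-1)+f(s+1)$. Condition (\ref{conv}) says exactly that every $\varphi_i$ is convex. Indeed, convexity is the case $i=i'$, and it implies the other cases because a maximum is at least the mean.

Two rows $f,g$ with entries in $\mathbb R\cup\{-\infty\}$ \emph{cross} if, possibly after exchanging $f$ and $g$, there are $\lambda\in\mathbb R$ and $s_1<s_2<s_3<s_4$ such that
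\begin{equation}\label{cross}
 f(s)>g(s)+\lambda\quad(s=s_1,s_3),\qquad f(s)<g(s)+\lambda\quad(s=s_2,s_4).
\end{equation}

\begin{proposition}\label{border}
Let $f_1,\dots,f_N$ be convex real sequences. Then each $D_af_i$ is convex. If $f_i$ and $f_{i'}$ do not cross, neither do $D_af_i$ and $D_af_{i'}$. Moreover,
\begin{equation}\label{bordereq}
 \up[D_af_1;\dots;D_af_N]+Na=\up[f_1;\dots;f_N;\ell_a].
\end{equation}
\end{proposition}
Formula (\ref{bordereq}) is \cite[Lemma 3.2]{NT}, written in a form that can be iterated.

Next let $F$ be any real $N\times(N+2)$ matrix with columns $0,\dots,N+1$. Let $r_1,\dots,r_4$ be four more rows, with entries in $\mathbb R\cup\{-\infty\}$, such that $G_{\alpha\beta}=\up[F;r_\alpha;r_\beta]$ is finite for $\alpha\ne\beta$. Put
\[
 X=G_{13}+G_{24},\qquad Y=G_{12}+G_{34},\qquad Z=G_{14}+G_{23}.
\]
Let $[z_{is}]$ be the matrix of all $N+4$ rows. We regard a finite entry $z_{is}$ as an edge of weight $z_{is}$ between row $i$ and column $s$. A \emph{double matching} is a multiset of edges in which each $r_\alpha$ has degree one, and every other row and every column has degree two. A \emph{separation} consists of the following data.
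\begin{itemize}
\item Real numbers $v_i,u_s$ with $z_{is}\le v_i+u_s$ for all $i,s$. An edge giving equality is called \emph{tight}.
\item A double matching $H$ made of tight edges.
\item A colouring of all rows and columns in red and blue such that $r_1,r_3$ are red, $r_2,r_4$ are blue, and the two ends of every tight edge have the same colour.
\end{itemize}

\begin{proposition}\label{sep}
Either $X=\max(Y,Z)$ or $X<Y=Z$. The second case occurs if and only if a separation exists.
\end{proposition}
The first assertion is a form of Hirota's identity for UPs (\cite{HirotaPf}, \cite[Eq.~(12)]{NT}). The second is our main tool, and it yields the following.

\begin{proposition}\label{noncross}
If no two rows of a real $N\times(N+2)$ matrix $F$ cross, then (\ref{plu}) holds for all $0\le k_1<k_2<k_3<k_4\le N+1$.
\end{proposition}
The three propositions are proved in the appendices.

\section{UP Solutions with General Elements}
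We prove two theorems. The first needs no hypothesis beyond the initial data.

\begin{theorem}\label{initial}
Suppose that the sequences $\varphi_i(0,0,0,s)$, $s\ge0$, are convex and that no two of them cross. Extend them to $l,m,n\ge0$ by (\ref{disp}). Then (\ref{tau}) satisfies (\ref{uKP}) for all $l,m,n\ge0$.
\end{theorem}

\begin{theorem}\label{converse}
Fix convex sequences $\varphi_i(s)$ at one lattice point, and define their shifts by (\ref{disp}). Then (\ref{uKP}) holds at this point for all $a_1>a_2>a_3$ if and only if (\ref{plu}) holds there for all $k_1<k_2<k_3<k_4=N+1$.
\end{theorem}

The ``if'' part of Theorem \ref{converse} is Nagai's theorem; our argument gives both directions. We first express the shifts of $\tau$ as bordered UPs. Since $D_b\ell_a=\ell_a+\max(0,a-b)$, two applications of (\ref{bordereq}) give
\begin{align*}
 \up[D_aD_b\varphi_1;\dots;D_aD_b\varphi_N]+Na
 &=\up[D_b\varphi_1;\dots;D_b\varphi_N;\ell_a]\\
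 &=\up[F;\ell_a;\ell_b]-(N+1)b-\max(0,a-b).
\end{align*}
Hence, with
\begin{equation}\label{rows}
 (r_1,r_2,r_3,r_4)=(\ell_{a_1},\ell_{a_2},\ell_{a_3},e_{N+1}),
\end{equation}
we have, for distinct $\alpha,\beta\in\{1,2,3\}$,
\[
 G_{\alpha4}=\tau_\alpha+Na_\alpha,\qquad
 G_{\alpha\beta}=\tau_{\alpha\beta}+N(a_\alpha+a_\beta)+\max(a_\alpha,a_\beta).
\]
Adding $N(a_1+a_2+a_3)+a_1$ to both sides turns (\ref{uKP}) into $X=\max(Z,Y)$. By Proposition \ref{sep},
\begin{equation}\label{key}
 \text{(\ref{uKP}) fails at the point}\iff\text{$F$ with the rows (\ref{rows}) has a separation.}
\end{equation}
(If $a_1=a_2$ or $a_2=a_3$, then $X=Z$ or $X=Y$, and (\ref{uKP}) holds automatically. So nothing is lost by assuming strict inequalities.)

For given $u_0,\dots,u_{N+1}$ and $x\in\mathbb R$, define
\[
 u^*(x)=\min_s(u_s-xs),\qquad \sigma(x)=\{s : u_s-xs=u^*(x)\},\qquad \sigma(\infty)=\{N+1\}.
\]
Adding the two inequalities that express minimality at $x$ and at $y$, we obtain
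\begin{equation}\label{mono}
 x<y,\quad s\in\sigma(x),\quad t\in\sigma(y)\quad\Longrightarrow\quad s\le t,
\end{equation}
which also holds for $y=\infty$. In a separation every row has a tight edge, so $v_i=\max_s(z_{is}-u_s)$. In particular, the row $\ell_x$ is tight exactly on $\sigma(x)$, and $e_{N+1}$ exactly on $\sigma(\infty)$.

Let us prove Theorem \ref{converse}. Suppose that (\ref{uKP}) fails, and take a separation. Let $k_1,k_2,k_3$ be the columns joined by $H$ to $\ell_{a_3},\ell_{a_2},\ell_{a_1}$. By (\ref{mono}), $k_1\le k_2\le k_3\le N+1$. These four columns alternate in colour, so the inequalities are strict. Replace (\ref{rows}) by
\begin{equation}\label{unit}
 (r_1,r_2,r_3,r_4)=(e_{k_3},e_{k_2},e_{k_1},e_{N+1}),
\end{equation}
and assign $v=-u_k$ to the row $e_k$. The same $H$ and the same colouring form a separation. Thus (\ref{plu}) fails by Proposition \ref{sep}.

Conversely, suppose that (\ref{plu}) fails, and take a separation for (\ref{unit}). Every column is joined by $H$ to at least one row of $F$. Therefore $u_s=\max_{1\le i\le N}(\varphi_i(s)-v_i)$, and $u$ is convex.

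We claim that every $k\le N$ lies in a set $\sigma(x)$, $x\in\mathbb R$, of a single colour. If $k=0$ or $u_k-u_{k-1}<u_{k+1}-u_k$, some $x$ has $\sigma(x)=\{k\}$. Otherwise let $x$ be the common value of these two differences, and let $i$ be a row of $F$ that is tight at $k$. The convex sequence $g(s)=\varphi_i(s)-v_i-xs$ satisfies $g(k\pm1)\le u^*(x)=g(k)$. This forces $g(k\pm1)=g(k)$, and hence $g\ge u^*(x)$ everywhere. So row $i$ is tight on all of $\sigma(x)$, and the claim follows.

Let $a_3,a_2,a_1$ be such values of $x$ for $k_1,k_2,k_3$. By (\ref{mono}) we have $a_3\le a_2\le a_1$, and the colours exclude equality. Replace (\ref{unit}) by (\ref{rows}), and assign $v=-u^*(x)$ to the row $\ell_x$. We again have a separation, so (\ref{uKP}) fails by (\ref{key}). This proves Theorem \ref{converse}.

Under the hypotheses of Theorem \ref{initial}, Proposition \ref{border} shows that the elements are convex and do not cross at any point with $l,m,n\ge0$. Proposition \ref{noncross} gives (\ref{plu}) there, and Theorem \ref{converse} gives (\ref{uKP}). This proves Theorem \ref{initial}.

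\section{Exact Solutions with Any Number of Exponents}
Fix $p_1<\dots<p_M$. Let $C=[c_{ij}]$ be an $N\times M$ matrix over $\mathbb R\cup\{-\infty\}$ with a finite entry in each row. For phases $\theta\in\mathbb R^M$, put
\begin{equation}\label{phi}
\begin{aligned}
 \varphi_i(l,m,n,s)&=\max_{1\le j\le M}\bigl(c_{ij}+\theta_j+\eta_j(l,m,n)+p_js\bigr),\\
 \eta_j(l,m,n)&=\max(0,p_j-a_1)l+\max(0,p_j-a_2)m+\max(0,p_j-a_3)n .
\end{aligned}
\end{equation}
These are the elements of \cite[Proposition 4.2]{Nagai}. They obey (\ref{disp}) because each term does, and they are convex in $s$. A change of $(l,m,n)$ amounts to a change of $\theta$. Statements about all phases may therefore be checked at the origin.

\begin{theorem}\label{main}
Let $\tau$ be given by (\ref{tau}) and (\ref{phi}). For any $N$ and $M$, the following are equivalent.
\begin{itemize}
\item[(a)] No two rows of $C$ cross.
\item[(b)] For all $\theta$ and all $a_1>a_2>a_3$, $\tau$ satisfies (\ref{uKP}) on $\mathbb Z^3$.
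\end{itemize}
If all entries of $C$ are finite, they are also equivalent to the following.
\begin{itemize}
\item[(c)] For all $\theta$ and all $a_1>a_2>a_3$, we have $\tau=\lim_{\varepsilon\to+0}\varepsilon\log T$ for positive solutions $T$ of the form (\ref{det}), with $NM$ exponents and $A_\alpha=e^{-a_\alpha/\varepsilon}$.
\end{itemize}
\end{theorem}

For particular $a_1,a_2,a_3$ a crossing may be harmless. To say exactly when, consider the set
\[
 \Lambda=\{p_1,\dots,p_M,a_1,a_2,a_3,\infty\},
\]
in which equal values count as one point. For $h\in\mathbb R^M$ put
\[
 S_i=\{p_j : c_{ij}-h_j=\max_k(c_{ik}-h_k)\}\qquad(1\le i\le N).
\]
Join each point of $\Lambda$ to the next larger one, and then identify any two points that lie in a common $S_i$. Call the resulting graph $\Gamma_h$. Only finitely many such graphs occur. A \emph{linkage} in $\Gamma_h$ is a pair of vertex-disjoint paths, one from $a_1$ to $a_3$ and the other from $a_2$ to $\infty$. A path may consist of a single vertex.

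\begin{theorem}\label{fixed}
Fix $a_1>a_2>a_3$. Then $\tau$ satisfies (\ref{uKP}) on $\mathbb Z^3$ for all $\theta$ if and only if no $\Gamma_h$ has a linkage.
\end{theorem}

We prove Theorem \ref{fixed} first. At the origin, for any $u_0,\dots,u_{N+1}$, we have
\begin{equation}\label{legendre}
 \max_s(\varphi_i(s)-u_s)=\max_j\bigl(c_{ij}+\theta_j-u^*(p_j)\bigr).
\end{equation}
The maximizers $s$ on the left form the union of the sets $\sigma(p_j)$ over the maximizers $j$ on the right.

Suppose that (\ref{uKP}) fails at the origin for some $\theta$. Take a separation and put $h_j=u^*(p_j)-\theta_j$. By (\ref{legendre}), row $i$ is tight exactly on $\bigcup_{x\in S_i}\sigma(x)$. Call $x\in\Lambda$ red (blue) if all columns in $\sigma(x)$ are red (blue). Then $a_1,a_3$ are red, $a_2,\infty$ are blue, and all points of $S_i$ have the colour of row $i$. In particular, no red point is identified with a blue one.

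The double matching $H$ consists of cycles and two paths ending at the rows $r_\alpha$. By the colouring, one path joins $r_1$ to $r_3$ and the other joins $r_2$ to $r_4$. Let $s$ be a column on one of them. Its two neighbouring rows provide points $x,x'$ of the colour of $s$ with $s\in\sigma(x)\cap\sigma(x')$. Here row $i$ provides a point of $S_i$, and $r_1,\dots,r_4$ provide $a_1,a_2,a_3,\infty$. By (\ref{mono}), every $y$ strictly between $x$ and $x'$ has $\sigma(y)=\{s\}$. Thus $x$ and $x'$ are joined through points of their own colour. Since each $S_i$ becomes one vertex, $\Gamma_h$ contains a red walk from $a_1$ to $a_3$ and a blue walk from $a_2$ to $\infty$. These walks contain a linkage.

Conversely, suppose that $\Gamma_h$ has a linkage. Colour red the points of $\Lambda$ whose images lie on the path from $a_1$ to $a_3$, and colour all others blue. Each $S_i$ has a single colour, which we give to row $i$. Call a maximal set of consecutive points of one colour a \emph{run}. The linkage shows that we can pass from the run of $a_1$ to that of $a_3$, and from the run of $a_2$ to that of $\infty$, by steps between two runs that meet a common $S_i$. Take shortest such sequences of steps. Then no row is used twice.

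For each used row $i$, list one point of $S_i$ in each of the two runs it joins. For each unused row $i$, list one point of $S_i$ twice. List also $a_1,a_2,a_3,\infty$ for the rows (\ref{rows}). Every run contains an even number of the listed points, counted with multiplicity. Sort the list as
\[
 x_1\le\dots\le x_{2N+3}<x_{2N+4}=\infty .
\]
Then $x_{2s+1}$ and $x_{2s+2}$ lie in one run for $0\le s\le N+1$. Give their colour to column $s$, and let $H$ join column $s$ to the rows that provided them. This is a double matching. Define
\[
 u_0=0,\qquad u_{s+1}-u_s=\tfrac12(x_{2s+2}+x_{2s+3})\quad(0\le s\le N).
\]
These differences are nondecreasing and interlace the pairs. Hence, for each listed point $x$,
\begin{equation}\label{listed}
 \sigma(x)=\{s : x=x_{2s+1}\text{ or }x=x_{2s+2}\}.
\end{equation}
Put $\theta_j=u^*(p_j)-h_j$ if $p_j$ is listed, and $\theta_j=u^*(p_j)-h_j-1$ otherwise. For all $N+4$ rows put $v_i=\max_s(z_{is}-u_s)$. The maximizers on the right of (\ref{legendre}) are now the listed points of $S_i$. By (\ref{listed}), $H$ is tight and every tight edge has ends of one colour. This is a separation, so (\ref{uKP}) fails by (\ref{key}). Theorem \ref{fixed} is proved.

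Next we prove that (a) implies (b) in Theorem \ref{main}. Suppose that $\varphi_i$ and $\varphi_{i'}$ cross at the origin, with $\lambda$ and $s_1<\dots<s_4$ as in (\ref{cross}). Choose $j_\alpha$ to maximize
\[
 \max(c_{ij},c_{i'j}+\lambda)+\theta_j+p_js_\alpha .
\]
The maximum equals $\max(\varphi_i(s_\alpha),\varphi_{i'}(s_\alpha)+\lambda)$. Therefore $c_{ij}>c_{i'j}+\lambda$ for $j=j_1,j_3$, and $c_{ij}<c_{i'j}+\lambda$ for $j=j_2,j_4$. As in (\ref{mono}), $j_1\le\dots\le j_4$, and the alternating signs exclude equality. So two rows of $C$ cross. Under (a), the $\varphi_i$ therefore do not cross, and (b) follows from Proposition \ref{noncross} and Theorem \ref{converse}.

To prove that (b) implies (a), let rows $i,i'$ of $C$ cross at $j_1<\dots<j_4$, with $c_{ij}>c_{i'j}+\lambda$ for $j=j_1,j_3$. Define the finite numbers
\[
 h_j=c_{ij}\quad(j=j_1,j_3),\qquad h_j=c_{i'j}+\lambda\quad(j=j_2,j_4).
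\]
The admissible $\lambda$ form an open interval. Avoiding finitely many of them, we may assume that no row $k$ has equal finite values of $c_{kj}-h_j$ at one of $j_1,j_3$ and at one of $j_2,j_4$. Take the remaining $h_j$ large and generic. Then a row $k$ with a finite entry in the four columns has $S_k\subset\{p_{j_1},p_{j_3}\}$ or $S_k\subset\{p_{j_2},p_{j_4}\}$, and every other $S_k$ is a single point. Moreover $S_i=\{p_{j_1},p_{j_3}\}$ and $S_{i'}=\{p_{j_2},p_{j_4}\}$, so exactly these two pairs are identified. Suppose that
\begin{equation}\label{interlace}
\begin{gathered}
 \max(a_3,p_{j_1})<\min(a_2,p_{j_2}),\qquad \max(a_2,p_{j_2})<\min(a_1,p_{j_3}),\\
 \max(a_1,p_{j_3})<p_{j_4}.
\end{gathered}
\end{equation}
This open condition is satisfied by $(a_3,a_2,a_1)=(p_{j_1},p_{j_2},p_{j_3})$. The four segments of $\Lambda$ from $a_3$ to $p_{j_1}$, from $a_2$ to $p_{j_2}$, from $a_1$ to $p_{j_3}$ and from $p_{j_4}$ to $\infty$ are then disjoint, and they form a linkage. Thus (b) fails by Theorem \ref{fixed}.

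Finally we consider (c). It implies (b) by the limit that leads from (\ref{dKP}) to (\ref{uKP}). For the other direction we use the following result of Speyer and Williams (\cite[Section 3]{SW2}, together with the parametrization in \cite{SW1}; see also \cite{ALS}). Let real numbers $w(J)$, indexed by the $N$-subsets of $\{1,\dots,L\}$, satisfy
\begin{equation}\label{dressian}
 w(Ik_1k_3)+w(Ik_2k_4)=\max\bigl(w(Ik_1k_2)+w(Ik_3k_4),\ w(Ik_1k_4)+w(Ik_2k_3)\bigr)
\end{equation}
for every $(N-2)$-subset $I$ and all $k_1<\dots<k_4$ outside $I$. Then there are real $N\times L$ matrices $K(\varepsilon)$ whose maximal minors $\Delta_J$ are positive and satisfy $\varepsilon\log\Delta_J\to w(J)$.

Assume (a). Repeat each column of $[c_{ij}+\theta_j]$ $N$ times, and index the copies by $(j,\rho)$, $1\le\rho\le N$, in lexicographic order. No two rows of this $N\times NM$ matrix cross. Applying Proposition \ref{noncross} to every set of $N+2$ columns shows that its maximal minor UPs $w(J)$ satisfy (\ref{dressian}). Take $K(\varepsilon)$ as above and $P_{(j,\rho)}=\rho e^{p_j/\varepsilon}$. By the Cauchy--Binet formula, (\ref{det}) becomes
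\[
 T=\sum_J\Delta_J\prod_{\substack{\mu,\nu\in J\\ \mu<\nu}}(P_\nu-P_\mu)\prod_{\mu\in J}(1+A_1P_\mu)^l(1+A_2P_\mu)^m(1+A_3P_\mu)^n .
\]
All terms are positive for small $\varepsilon$. Also $\varepsilon\log(P_\nu-P_\mu)\to p_j$ whenever $\mu<\nu=(j,\rho)$. Hence
\[
 \lim_{\varepsilon\to+0}\varepsilon\log T=\max_{j_1\le\dots\le j_N}\Bigl(\up[c_{ij_k}]_{1\le i,k\le N}+\sum_{k=1}^N\bigl(\theta_{j_k}+\eta_{j_k}+(k-1)p_{j_k}\bigr)\Bigr).
\]
The right-hand side is $\tau$. Indeed, once a term of (\ref{phi}) is chosen in each row of (\ref{tau}), the best permutation assigns $s=0,\dots,N-1$ in increasing order of the slopes. This completes the proof of Theorem \ref{main}.

We close this section with examples. The following matrices satisfy (a).
\begin{itemize}
\item Every matrix with $M\le3$, since a crossing needs four columns. This recovers the solutions of \cite{Nagai}.
\item Every matrix with two finite entries in each row, provided that no two of these pairs of columns strictly interlace. The nested pairs of slopes $\pm p_i$ recover the solutions of \cite{NT}.
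\item The matrices $c_{ij}=\beta_ij+\gamma_ij^2$ of any size, with arbitrary $\beta_i,\gamma_i$, since a quadratic polynomial changes sign at most twice.
\item All matrices with monotone row differences. For every $N$ and $M$ they contain an open subset of $\mathbb R^{N\times M}$. They include the Monge matrices, which are known to be tropicalizations of totally nonnegative matrices \cite{GN}.
\end{itemize}
For finite $C$, (a) says that the difference of any two rows, read cyclically in $j$, rises weakly from its minimum to its maximum and then falls weakly back. This can be tested in $O(N^2M)$ operations.

A smallest failure is given by $p=(0,2,4,6)$, $\theta=0$, $(a_1,a_2,a_3)=(4,2,0)$ and
\[
 C=\begin{bmatrix}0&-\infty&-4&-\infty\\-\infty&-1&-\infty&-9\end{bmatrix},\qquad
 F=\begin{bmatrix}0&0&4&8\\-1&1&3&9\end{bmatrix}\ \text{at the origin}.
\]
Here $(\tau_1,\tau_2,\tau_3)=(1,1,5)$ and $(\tau_{23},\tau_{13},\tau_{12})=(9,5,3)$. The left-hand side of (\ref{uKP}) is $6$, while both arguments on the right are $8$.

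For $N=2$, Theorem \ref{fixed} takes an explicit form: (\ref{uKP}) fails for some $\theta$ if and only if the two rows cross at columns satisfying (\ref{interlace}). The ``if'' part was shown above. Conversely, given a linkage, each of the two sequences of steps must use exactly one row. So one set $S_i$ meets the runs of $a_3$ and $a_1$, and the other meets those of $a_2$ and $\infty$. The four points so obtained satisfy (\ref{interlace}). They give a crossing because $S_1\cap S_2=\emptyset$, with $\lambda$ the difference of the two maxima $\max_j(c_{ij}-h_j)$.

\section{Concluding Remarks}
We have removed the restriction $M\le3$ and replaced it by a necessary and sufficient condition on pairs of rows. This also explains the difference between the discrete and ultradiscrete equations. For convex elements, the largest of the three terms in (\ref{uKP}) is always attained at least twice, as it must be in the limit of a three-term identity with unspecified signs. The uKP equation requires in addition that the left-hand side be among the largest terms, which reflects the positivity of $T$. The discrete equation does not need positivity and so admits every coefficient matrix. By Theorem \ref{main}, crossings are the only obstruction to positivity, and they first appear at $M=4$.

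The necessity statements in Section 4 concern the whole family of phases. We have not classified the individual phases for which a crossing matrix still gives a solution on $\mathbb Z^3$, nor the solutions with nonconvex elements.

\appendix
\section{Proof of Proposition \ref{border}}
The sequence $D_af$ is a maximum of two convex sequences, so it is convex.

Suppose that $D_af$ and $D_ag$ satisfy (\ref{cross}). For each $\alpha$, choose $t_\alpha\in\{s_\alpha,s_\alpha+1\}$ at which the larger of $D_af(s_\alpha)$ and $D_ag(s_\alpha)+\lambda$ is attained. Then $f-g-\lambda$ is positive at $t_1,t_3$ and negative at $t_2,t_4$. We have $t_1\le\dots\le t_4$, and the signs exclude equality. Hence $f$ and $g$ cross.

The left-hand side of (\ref{bordereq}) is the maximum of
\[
 \sum_{s=0}^{N-1}\bigl(f_{\pi(s)}(s+d_s)+(1-d_s)a\bigr)
\]
over all bijections $\pi$ from columns to rows and all $d\in\{0,1\}^N$. If $(d_s,d_{s+1})=(1,0)$, two rows are evaluated at $s+1$. By (\ref{conv}), we can change this pair to $(0,1)$ without decreasing the sum, exchanging $\pi(s)$ and $\pi(s+1)$ if necessary. After finitely many such changes, $d$ consists of $k$ zeros followed by $N-k$ ones. The rows $f_i$ then occupy the columns $\{0,\dots,N\}\setminus\{k\}$, and the remaining term is $ka=\ell_a(k)$. The maximum of these sums is the right-hand side of (\ref{bordereq}).

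\section{Proof of Proposition \ref{sep}}
Let $W$ be the largest weight of a double matching. Superposing the two perfect matchings that realize $X$, $Y$ or $Z$ gives a double matching. Hence $X,Y,Z\le W$.

Any double matching consists of even cycles, among which we count double edges, and two paths whose ends are $r_1,\dots,r_4$. Split the edges of each component alternately into two classes. Each path has even length, so its end edges fall into different classes. Each class is therefore a perfect matching of $F$ bordered by one end of each path. We may exchange the classes on one path. Thus a double matching of weight $W$ shows that two of $X,Y,Z$ equal $W$, and $X$ is one of these two unless the paths join $r_1$ to $r_3$ and $r_2$ to $r_4$. This proves the first assertion.

If $z_{is}\le v_i+u_s$ for all $i,s$, the sum of $v_i+u_s$ over the edges is the same for every double matching. So if one double matching is tight, the tight ones are exactly those of weight $W$.

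Suppose that a separation exists and $X=W$. Then optimal matchings of $[F;r_1;r_3]$ and $[F;r_2;r_4]$ are tight, and so they preserve colours. If $F$ has $R$ red rows, the first matching shows that there are $R+2$ red columns, and the second that there are $R$. This is impossible. Hence $X<W$, which is the second case.

Conversely, suppose that $X<W$, and let $H$ have weight $W$. Its paths join $r_1$ to $r_3$ and $r_2$ to $r_4$. Finding $W$ is a transportation problem. By its integrality and duality theorems \cite[Chapter 21]{Schrijver}, there are $v_i,u_s$ with $z_{is}\le v_i+u_s$ for which $H$ is tight. Direct every tight edge from its row to its column, and let the edges of $H$ also be traversed from column to row. Each component of $H$ is then strongly connected.

Suppose that there is a directed path from $r_1$ to $r_2$. Add its row-to-column edges to $H$, and delete one copy of each of its column-to-row edges. The result is tight and has the same degrees as $H$, except that $r_1$ has degree two and $r_2$ has degree zero. It consists of even cycles and a path from $r_3$ to $r_4$. Splitting it alternately gives a tight perfect matching of $[F;r_1;r_3]$. In the same way, a directed path from $r_2$ to $r_1$ gives a tight perfect matching of $[F;r_2;r_4]$. Both paths together would give $X=W$. By symmetry we may therefore assume that there is no directed path from $r_1$ to $r_2$.

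Colour red everything reachable from $r_1$, and colour the rest blue. Each component of $H$ has a single colour, so $r_1,r_3$ are red and $r_2,r_4$ are blue. No tight edge joins a red row to a blue column. For small $\delta>0$, add $\delta$ to $u_s$ on the red columns and subtract $\delta$ from $v_i$ on the red rows. All inequalities remain valid, $H$ remains tight, and no edge between different colours is tight. This is a separation.

\section{Proof of Proposition \ref{noncross}}
Take $r_\alpha=e_{k_\alpha}$, so that $G_{\alpha\beta}=B(k_\alpha,k_\beta)$. If (\ref{plu}) fails, Proposition \ref{sep} gives a separation. Place the columns $0,\dots,N+1$ in order on a circle. For each row of $F$ on one of the two paths of $H$, draw the chord between its two columns. We obtain a red polygonal line from $k_1$ to $k_3$ and a blue one from $k_2$ to $k_4$.

The ends of these lines alternate on the circle, so the lines meet. They have no common vertex. Hence the chord of a red row $i$ meets the chord of a blue row $i'$, and the four ends of these chords alternate. At both ends $s$ of the red chord and at both ends $t$ of the blue chord, we have
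\[
 z_{is}-v_i=u_s>z_{i's}-v_{i'},\qquad z_{it}-v_i<u_t=z_{i't}-v_{i'} .
\]
Thus rows $i$ and $i'$ cross with $\lambda=v_i-v_{i'}$, contrary to the hypothesis.

\end{document}
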